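# The probability of subfunctionalization at every population size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lynch–Force diffusion for two unlinked copies of a gene, with any number of subfunctions and any ploidy. Let $N$ be the population size and $\mu$ the coding null mutation rate. As $N\to\infty$ and $\mu\to0$ in any manner, the probability of subfunctionalization is governed by $\lambda=2N\mu\log(1/\mu)$. We find its exact limit when $\lambda$ has a finite limit, and show that it equals $\mu^{(2+o(1))N\mu}$ when $\lambda\to\infty$. We also prove Watterson's 1983 formula for the mean time to loss of a duplicate, including its constant term.

## 1. Introduction

### The model

Fix a set $K=\{1,\dots,k\}$ of functions, a ploidy $p\ge1$, and numbers $r_1,\dots,r_k>0$. An allele is the set $S\subseteq K$ of functions it has lost. Coding mutations $S\to K$ occur at rate $\mu$ per generation, and regulatory mutations $S\to S\cup\{i\}$ at rate $r_i\mu$.

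Let $x=(x_S)$ and $y=(y_T)$ be the allele frequencies at the two loci. An individual carries independent samples $S_1,\dots,S_p$ from $x$ and $T_1,\dots,T_p$ from $y$. It is *dead* if these $2p$ sets have a common element. Put $\ell=\Pr(\text{dead})$ and $\ell_S=\Pr(\text{dead}\mid S_1=S)$.

Measure time in units of $\alpha=2pN$ generations, and set
$$\theta_0=\alpha\mu,\qquad \theta_i=r_i\theta_0,\qquad \theta=\theta_0+\dots+\theta_k .$$
Let $Q$ be the mutation rate matrix in these units. The diffusion has generator
$$\mathcal A=\sum_{S,S'}x_S(\delta_{SS'}-x_{S'})\partial_{x_S}\partial_{x_{S'}}+\sum_S\big[(xQ)_S+\alpha x_S(\ell-\ell_S)\big]\partial_{x_S}+(\text{the same in }y).$$
It is well defined by [E] and Girsanov's theorem. The case $k=1$, $p=2$ is Watterson's model. The case $k=2$, $p=1$, $r_i=1$ is the six-dimensional model of Durrett and Popovic [DP], whose $2N$ is our $N$.

Let $u_i=x\{S:i\in S\}$ and $v_i=y\{T:i\in T\}$. Let $\tau_{\rm loss}$ be the first time that $x_K=1$ or $y_K=1$. Let $\tau_{\rm sub}$ be the first time that $u_i=v_j=1$ for some $i\ne j$. Starting from $x_\emptyset=y_\emptyset=1$, put
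$$P_{\rm sub}=\mathbf P(\tau_{\rm sub}<\tau_{\rm loss}).$$

### Previous results

Force et al. [F] computed $P_{\rm sub}$ in the approximation where the population is monomorphic and mutations fix one at a time; see also [S]. For $k=2$ and $r_i=r$ this gives $2r^2/(1+2r)^2$. Simulations by Lynch and Force [LF] showed that the approximation fails in large populations. Simulations by Ward and Durrett [WD] indicated exponential decay in $N$.

The strongest rigorous result I know for unlinked loci is that of [DP]. For $p=1$, $k=2$, $r_i=1$ and fixed $\mu\le0.01$, they use Katzenberger's method [K] to show that the diffusion stays near a curve of equilibria, and they deduce exponential decay. They note that the proof "gives no insight into the size of the constant", and they leave $k\ge3$ open. They also explain that Watterson's derivation [W] of the mean loss time for fixed $N\mu$ has a "major unresolved difficulty".

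### New results

Let $\mathsf e$ be exponential with mean one. For $\lambda\ge0$ and $I\subseteq K$ define
$$W(I)=\mathbf E\prod_{j\in I}\big(1+r_j\min(\mathsf e,\lambda)\big),\qquad V(I)=e^{-\lambda}\sum_{i\in I}r_i\prod_{j\in I\setminus i}(1+r_j\lambda).$$
Put $F_\emptyset=0$ and
$$F_I=\frac{V(I)+\sum_{i\in I}r_iW(I\setminus i)F_{I\setminus i}}{1+V(I)+\sum_{i\in I}r_iW(I\setminus i)},\qquad F(\lambda)=\frac{\sum_{i\in K}r_iW(K\setminus i)F_{K\setminus i}}{1+\sum_{i\in K}r_iW(K\setminus i)}. \tag{1}$$

**Theorem 1.** *Let $k\ge2$. Let $N\to\infty$ and $\mu\to0$, and put $\lambda=2N\mu\log(1/\mu)$.*

*(a) If $\lambda\to\lambda_*\in[0,\infty)$, then $P_{\rm sub}\to F(\lambda_*)$.*

*(b) If $\lambda\to\infty$, then $P_{\rm sub}=e^{-(1+o(1))\lambda}=\mu^{(2+o(1))N\mu}$.*

Since $F(\lambda)\sim c\lambda^{k-2}e^{-\lambda}$, the theorem says that $\log P_{\rm sub}\sim\log F(\lambda)$ with no relation assumed between $N$ and $\mu$. The value $F(0)$ is the one found in [F]. For $k=2$ and $r_i=1$,
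$$F=\frac{2q(2-q)}{(5-2q)(2+q)},\qquad q=\mu^{2N\mu}.$$

Three consequences follow.

* **The decay constant.** For fixed $\mu$, the liminf and limsup of $-N^{-1}\log P_{\rm sub}$ as $N\to\infty$ are both $(2+o(1))\mu\log(1/\mu)$, where $o(1)\to0$ as $\mu\to0$. The leading term does not depend on $k$, $p$ or the regulatory mutation rates.
* **The threshold.** $P_{\rm sub}\to0$ if and only if $N\mu\log(1/\mu)\to\infty$. So subfunctionalization can fail even when $N\mu\to0$.
* **The classical diffusion scaling.** If $N\mu=c$ is fixed, then $P_{\rm sub}=N^{-2c+o(1)}$.

**Theorem 2 (Watterson's formula).** *Let $k=1$, fix $\theta>0$, and let $N\to\infty$. Starting from two intact copies, the mean of $\tau_{\rm loss}$ in generations is*
$$N\big[\log(2N)-\psi_0(\theta/p)+o(1)\big],$$
*where $\psi_0$ is the digamma function.*

As in [DP], these are theorems about the diffusion with unlinked loci. For fixed $\mu$, we identify the decay constant only to leading order in $\mu$.

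### The mechanism

Take $k=2$, and suppose the first copy has lost function 1. This defect purges null alleles at the second locus but not at the first. As a result, $b=y_{\{2\}}-u_2$ has drift about $-\theta_0$ and diffusion coefficient about $|b|+\mu^{1/2p}$. Crossing $b=0$ against this drift costs about
$$\exp\Big(-\theta_0\int_{-1}^1\frac{db}{|b|+\mu^{1/2p}}\Big)\approx e^{-\lambda}.$$

Section 4 makes this route rigorous, and Section 3 shows that no route is cheaper. Section 5 identifies the logarithms of the rare allele frequencies as a hard-core Gibbs system, which gives (1). We use perturbed test functions in the spirit of [PSV]. The coordinate $y_\emptyset/x_\emptyset$ comes from [W] and [DP].

## 2. Basic estimates

We work along a sequence with $N\to\infty$ and $\mu\to0$, and all estimates hold far enough along it. Positive constants $c,C$ depend only on $k,p,(r_i)$ and parameters declared fixed. We apply the Itô–Tanaka formula to functions with absolutely continuous derivative, and localize stopping times without comment.

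Put
$$L=\frac1p\log\frac{\alpha}{1+\theta}\to\infty,\qquad \rho=L^2e^{-L},\qquad R=\theta+\alpha\ell .$$
Then $\lambda-\theta_0L=(\theta_0/p)\log((1+\theta)/\theta_0)=o(1+\lambda)$.

Let $\mathcal D=\{\max_iu_iv_i\le\rho\}$. Let $\tau_\rho$ be the first time that $\max_iu_iv_i\ge\rho$, and put $\tau=\tau_{\rm sub}\wedge\tau_{\rm loss}\wedge\tau_\rho$. **In Sections 2–5, all pointwise estimates are on $\mathcal D$.** There $\ell\le k\rho^p$ and $R\le C(1+\theta)L^{2p}$.

Define $\Gamma$ by $\mathcal A(fg)=f\mathcal Ag+g\mathcal Af+2\Gamma(f,g)$, and write $\Gamma(f)=\Gamma(f,f)$. Thus $\Gamma(f,g)$ is the covariance of the $x$-gradients under $x$, plus that of the $y$-gradients under $y$. Also $\mathcal A\varphi(f)=\varphi'\mathcal Af+\varphi''\Gamma(f)$.

A *frequency* is the mass of a set of alleles at one locus. For $m=x(\mathcal U)$,
$$\mathcal Am=(xQ)(\mathcal U)-\alpha\Pr(\text{dead},S_1\in\mathcal U)+\alpha\ell m,\qquad|\mathcal Am|\le R,\qquad\Gamma(m)=m(1-m). \tag{2}$$

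For $B\subseteq K$, let $u_B$ and $v_B$ be the frequencies of alleles meeting $B$ at the two loci. Put $X=u_K$ and $Y=v_K$. By (2),
$$\mathcal AX=(1-X)(\theta-\alpha\ell),\qquad \mathcal A(1-u_i)\le\alpha\ell(1-u_i), \tag{3}$$
and likewise at the second locus. In particular, a fixed defect stays fixed. For $Z=\log(y_\emptyset/x_\emptyset)$ we get
$$\mathcal AZ=\frac X{1-X}-\frac Y{1-Y},\qquad\Gamma(Z)=\frac X{1-X}+\frac Y{1-Y}\ge\max(X+Y,|Z|). \tag{4}$$
So $\mathcal AZ$ has the sign of $Z$.

Call $B$ *proper* if $B\ne\emptyset,K$. Put $g_B=u_B+v_{K\setminus B}$. For proper $B$ put
$$\omega_B=\min\Big(1,\ u_B\big/\min_{j\notin B}u_j\Big),$$
with $\omega_B=1$ if the denominator vanishes.

**Lemma 1.** *We have $\Gamma(g_B)\le g_B$ and $\mathcal Ag_B\le2\theta-(1-g_B)\alpha\ell$. For proper $B$,*
$$\mathcal Ag_B=\theta+\theta_0-\alpha\ell+O\big(R(g_B+\omega_B)\big). \tag{5}$$

*Proof.* In a dead individual, $S_1$ meets $B$ or $T_1$ meets $K\setminus B$. With (2), this gives the first statement.

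For proper $B$, the mutation term is $\theta+\theta_0+O(\theta g_B)$, because coding mutations count at both loci. Since $(u_iv_i)^p\le\ell$, the probability of being dead with both events occurring is at most
$$\min\Big(\ell,\ u_B\sum_{j\notin B}v_j\sum_i(u_iv_i)^{p-1}\Big)\le k^2\omega_B\ell.\qquad\square$$

**Lemma 2 (correctors).**

*(a) There is a smooth $G$ with $|G|+\Gamma(G)\le C\sqrt\rho$ and $\mathcal AG\le2\theta-\alpha\ell/2$. For every frequency $m$, $|\Gamma(m,G)|\le C\min(m,\sqrt\rho)$.*

*(b) Suppose $\lambda\to\infty$. Fix $\epsilon\in(0,1/20)$ and $\eta>0$, and put $t_j=e^{j\epsilon L}k\sqrt\rho$. There is a smooth $\bar G$ with $|\bar G|+\Gamma(\bar G)\le Ct_1$ and*
$$\mathcal A\bar G\ge\theta+\theta_0-\alpha\ell-\eta R/4\qquad\text{when }X,Y\ge t_2/2 .$$

*Proof.* Taking $B=\{i:u_i\le v_i\}$ shows that $\min_Bg_B\le t_0=k\sqrt\rho$. For fixed $M\ge3$ and $t\ge t_0$, let
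$$G_t=-t\log\sum_{B\subseteq K}\exp\big(M^{|B|}-g_B/t\big).$$
Let $\pi_B$ be the summands, normalized to have sum one. Then $\pi_B\le Ce^{-g_B/t}$, $|G_t|\le Ct$ and $\nabla G_t=\sum\pi_B\nabla g_B$. Moreover,
$$\Gamma(G_t)\le\sum\pi_Bg_B\le Ct,\qquad 0\le\sum\pi_B\mathcal Ag_B-\mathcal AG_t\le\frac1t\sum\pi_Bg_B. \tag{6}$$
Since $|\Gamma(m,g_B)|\le\min(m,g_B)$, the function $G=G_{t_0}$ proves (a).

For (b), take $\bar G=(\epsilon L)^{-1}\int_{t_0}^{t_1}G_t\,dt/t$. Because $\int_0^\infty(g/t)e^{-g/t}\,dt/t\le1$, the last term in (6) averages to $O(1/L)=o(\theta)$. Also $\pi_\emptyset+\pi_K=o(1)$, since $g_\emptyset=Y$ and $g_K=X$. By (5), it remains to make $\pi_B\omega_B$ small for proper $B$.

Let $B_0=\{i\in B:u_i\le v_i\}$. Then $g_B-g_{B_0}\ge u_B-t$. For $j\notin B$ we have $g_{B\cup j}\le g_B+u_j$. Hence
$$\pi_B\le\exp(M^{|B|}-u_B/t),\qquad\pi_B\le\exp\big(-(M-1)M^{|B|}+u_j/t\big).$$
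If $\pi_B>e^{-M}$, these give $u_B\le2M^{|B|}t$ and $u_j\ge(M-2)M^{|B|}t$, so $\omega_B\le2/(M-2)$. Now choose $M$ large. $\square$

By (a), every stopping time $\zeta\le\tau_\rho$ satisfies
$$\mathbf E\int_0^\zeta R\,dt\le5\theta\,\mathbf E\zeta+1. \tag{7}$$

**Lemma 3 (macroscopic moves).** *Fix $\delta>0$ and start with $x_Sy_T\ge\delta$. Take as target either $\{u_i=1\}$, for some $i\in S$, or $\{x_Sy_T\ge1-\delta\}$. Stop at the target, at $\tau_\rho$, or when $x_Sy_T=\delta e^{-3}$, and call the last outcome failure. The mean duration is at most $e^{C(1+\theta)}$. The probability of not failing is at least $e^{-C(1+\theta)}$.*

*Proof.* For the first target let $h_0=\sqrt{1-u_i}-\log(x_Sy_T)$. Since $\Gamma(u_i,x_S)\ge0$, we have $\Gamma(h_0)\ge u_i/4\ge c$. For the second target let $h_0=-\log(x_Sy_T)$, so that $\Gamma(h_0)\ge1-x_Sy_T\ge\delta$.

In both cases $\mathcal Ah_0\le C(1+R)$, by (2) and (3). For a large constant $C_1$, the bounded function $h=h_0+C_1G$ therefore has $\mathcal Ah\le C(1+\theta)$ and $\Gamma(h)\ge c$. Hence $\mathcal Ae^{-\gamma h}\ge e^{-\gamma h}$ for some $\gamma=C(1+\theta)$. This bounds the duration.

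Initially $h\le\log(1/\delta)+3/2$, while at failure $h\ge\log(1/\delta)+5/2$. Optional stopping gives the probability bound. $\square$

Now suppose that $u_i=1$ for all $i$ in a set $A\ne K$, possibly empty. Put
$$B=K\setminus A,\qquad\theta_B=\sum_{i\in B}\theta_i,\qquad Y_B=Y-v_A,\qquad s=u_B+Y_B. \tag{8}$$
Thus $Y_B$ is the frequency of nonempty subsets of $B$ at the second locus, and $v_A\le k\rho$. If $A\neq\emptyset$, then $\omega_B=u_B$, so
$$\mathcal A(Y-g_B)=-\theta_0+O(R(s+\rho)). \tag{9}$$
Let $\sigma=e^{-L/2}\min(1,\theta)/L$. Define $\chi$ by $\chi(0)=0$ and $\chi'(s)=(1-(s/\sigma)^\theta)_+$.

**Lemma 4.** *Suppose $A=\emptyset$ or $\lambda\to\infty$. For a small constant $c_0$, put $\sigma'=c_0^{1/\theta}\sigma$. Then $\mathcal A\chi(s)\ge-\theta$ always, and $\mathcal A\chi(s)\ge\theta_0+\frac32\theta_B$ when $s\le\sigma'$.*

*Proof.* We may assume $s\le\sigma$. In (2), deaths through a function in $B$ reduce $\mathcal As$ by at most $C\alpha\sigma^{2p}=o(\theta)$. Death through a function in $A$ is impossible if $T_1\subseteq B$, and is independent of $S_1$. So it contributes at most $\alpha\ell u_B=o(\theta)$.

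Thus $\mathcal As\ge\theta_0+2\theta_B-o(\theta)$, and $\Gamma(s)\le s$. With $z=(s/\sigma)^\theta$,
$$\mathcal A\chi(s)\ge(\theta_0+2\theta_B-o(\theta))(1-z)-\theta z.\qquad\square$$

**Lemma 5.** *From any point of $\mathcal D$,*
$$\mathbf E\int_0^\tau R\,dt\le e^{C(1+\theta)}(1+\theta L).$$
*If initially $\max_iu_iv_i\le\rho/2$, then $\mathbf P(\tau=\tau_\rho)\le e^{-c(1+\theta)L^2}$.*

*Proof.* Before $\tau$, at most one locus has fixed defects. Suppose it is the first, and let $A$ be the set of these defects. Fix a small $\delta$. Let $\zeta$ be the first time that $s\ge\delta$, or $\tau_\rho$ if that is earlier.

If $A\ne\emptyset$, then (7) and (9) give $\theta\mathbf E\zeta\le C$. If $A=\emptyset$, take $\varphi$ even with $\varphi''(z)=1/(|z|+\sigma')$. By (4), $\mathcal A\varphi(Z)\ge\frac12\mathbf 1_{s\ge\sigma'}$, so
$$\mathcal A\big(4\theta\varphi(Z)+\chi(s)\big)\ge\theta. \tag{10}$$
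Hence $\theta\mathbf E\zeta\le C\theta\log(1/\sigma')+1\le C(1+\theta L)$.

When $s\ge\delta$, some allele of frequency at least $c$ carries a defect that was not initially fixed at its locus. Pair it with the most frequent allele at the other locus and apply Lemma 3. With probability at least $e^{-C(1+\theta)}$, that defect fixes or $\tau_\rho$ occurs. Repeat such attempts. After at most $k$ successes, $\tau$ has occurred. With (7), this proves the first bound.

For the second, put $r=u_iv_i$ and $\Lambda=\alpha\rho^p=(1+\theta)L^{2p}$. For $\rho/2\le r\le\rho$, equation (2) and $u_i+v_i\ge2\sqrt r$ give
$$\mathcal Ar\le(u_i+v_i)(\theta-\alpha r^p)+2\alpha\ell r\le-c\Lambda(u_i+v_i),\qquad\Gamma(r)\le\rho(u_i+v_i).$$
Let $a=c\Lambda/\rho$, $z=(r-\rho/2)_+$ and $f=e^{az}-1-az$. Then
$$\mathcal Af\le2\rho a^2\mathbf 1_{r>\rho/2}\le C\rho^{-1}\Lambda\,\alpha\ell .$$
Initially $f=0$, and $f\ge e^{c\Lambda}$ when $r=\rho$. Apply the first bound and sum over $i$. $\square$

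So the event $\tau=\tau_\rho$ is negligible in both parts of Theorem 1.

## 3. The upper bound in Theorem 1(b)

Assume $\lambda\to\infty$, so that $\theta\ge1/L$. Fix $\epsilon\in(0,1/20)$, put $\eta=\epsilon\theta_0/(4\theta)$, and take $t_j$ and $\bar G$ from Lemma 2.

Let $\kappa$ be whichever of $(1-\epsilon)\theta_0$ and $(1-2\epsilon)\theta_0$ is farther from 1. Then
$$|\kappa-1|\ge c(1+\kappa),\qquad(1+2\eta)\kappa+2\eta\theta\le\theta_0. \tag{11}$$
Put $\mathcal E=e^{\epsilon\kappa L}$. Every factor $e^{O(1+\theta)}$ is $\mathcal E^{o(1)}$.

Let $\delta=1/\min(\lambda,L)\to0$. Stop at $\tau$ or when $\min(X,Y)=\delta$. We construct two test functions, each of which absorbs the errors of the other.

### Step 1. A function for small $Y$

Choose a smooth convex $\psi(y)\ge\max(10,5y)$, equal to $10$ on $[0,1]$ and to $5y$ on $[3,\infty)$. Put
$$z_B=g_B-(1+\eta)Y+t_3\psi(Y/t_3),\qquad\tilde X=X+t_3 .$$
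Then
$$u_B+Y+t_3\le z_B\le C(u_B+Y+t_3),\qquad\Gamma(z_B)\le Cz_B,\qquad\mathcal Az_B\ge-CR.$$

Call a proper $B$ *good* if $Y\le t_3$ and $\omega_B\le\omega_0$, where $\omega_0$ is a small constant. For good $B$ we have $\Gamma(z_B)\le u_B+4t_3\le z_B$. Also, by (3), (5) and (11),
$$\mathcal Az_B=\theta_0-2\eta\theta+\eta R+O(R(\omega_B+t_3))\ge\kappa+\eta R/2 .$$

Define
$$U_B=\frac{\tilde X^{1+\kappa}z_B^{1-\kappa}}{\kappa-1},\qquad J_B=\tilde X(\tilde X/z_B)^\kappa .$$
We have $|\mathcal A\tilde X^{1+\kappa}|\le2(1+\kappa)R\tilde X^\kappa$. The cross term in $\mathcal AU_B$ is nonpositive, because $\Gamma(X,z_B)=u_B(1-X)\ge0$. Therefore
$$\mathcal AU_B\le RJ_B\,(C+Cz_B/\tilde X)\ \text{ always},\qquad\mathcal AU_B\le RJ_B\,(-\eta/2+Cz_B/\tilde X)\ \text{ for good }B. \tag{12}$$

If $z_B\ge e^{-\epsilon L}\tilde X$, then $J_B(1+z_B/\tilde X)\le C\mathcal E$. Otherwise $z_B/\tilde X=o(1)$. If $\omega_B>\omega_0$, then some $j\notin B$ has $u_j\le u_B/\omega_0$, so $J_B\le C^\kappa J_{B\cup j}$. Thus, whenever $Y\le t_3$, every proper $B$ satisfies
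$$\mathcal AU_B\le R\Big[-\frac\eta4J_B+e^{C(1+\theta)}\sum_{j\notin B}J_{B\cup j}+C\mathcal E\Big].$$

Note that $J_K\le C$. Let $U=\sum_{B\text{ proper}}e^{C_1(1+\theta)|B|}U_B$, with $C_1$ large. Then
$$\mathcal AU\le R\Big[-\frac\eta8\sum_{B\text{ proper}}J_B+\mathcal E^{1+o(1)}\Big]\qquad\text{if }Y\le t_3. \tag{13}$$
With $J=X(X/t_3)^\kappa$, the first bound in (12) gives
$$\mathcal AU\le R\,\mathcal E^{o(1)}(J+\mathcal E)\qquad\text{if }X\ge t_3. \tag{14}$$

Let $U'$ be $U$ with the loci exchanged. When $Y\le X$, the first bound in (12) gives $\mathcal AU'\le R\mathcal E^{o(1)}$.

### Step 2. A function for larger $X$ and $Y$

Put $\hat X=(1+\eta)X-\bar G$ and $\hat Y=(1+\eta)Y-\bar G$. Let $\Phi$ vanish on $(-\infty,t_2]$, with $\Phi'(z)=(z/t_2)^\kappa-1$ for $z\ge t_2$. For $z\ge t_2$,
$$z(z/t_2)^\kappa-(1+\kappa)z\le(1+\kappa)\Phi(z)\le z(z/t_2)^\kappa. \tag{15}$$
Define $H=(1+\kappa)\Phi(\hat X)\Phi(\hat Y)$.

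Suppose $Y\le X$, so that $Y\le\delta$. If $\hat Y<t_2$, then $\mathcal AH=0$. Otherwise $X,Y\ge t_2/2$, and Lemma 2 gives
$$\hat Y=(1+\eta+o(1))Y,\qquad\Gamma(\hat Y)\le(1+2\eta)\hat Y,\qquad\mathcal A\hat Y\le-\theta_0+2\eta\theta-\tfrac34\eta R+2RY.$$
The same holds for $\hat X$. Write $w_X=(\hat X/t_2)^\kappa$ and $w_Y=(\hat Y/t_2)^\kappa$. By (11),
$$\mathcal A\Phi(\hat Y)\le R(C-\tfrac\eta2w_Y),\qquad\mathcal A\Phi(\hat X)\le R(C+2Xw_X).$$
By Cauchy–Schwarz,
$$(1+\kappa)|\Gamma(\hat X,\hat Y)|\le C(1+\kappa)\sqrt{t_1X}=o(\theta)X.$$
Using (15), $\hat Y\le\hat X$ and $\hat Y=o(1)$, we obtain
$$\mathcal AH\le R\big[(1+\kappa)\Phi(\hat X)(C-\tfrac\eta2w_Y)+o(1)Xw_Xw_Y\big].$$
If $X\le t_3$, this is at most $R\mathcal E^{2+o(1)}$. If $X\ge t_3$, then $w_X\ge\mathcal E\ge2(1+\kappa)$, and (15) gives
$$\mathcal AH\le R\hat Xw_X(C-\tfrac\eta5w_Y),\qquad\text{where }\hat Xw_X=J\mathcal E^{1+o(1)}. \tag{16}$$

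### Step 3. Combining the two

Put $\Xi=U+U'+\mathcal E^{-3/2}H$. We claim that $\mathcal A\Xi\le\mathcal E^2R$. The properties we use are symmetric in the loci, so assume $Y\le X$. There are three cases.

* If $X\le t_3$ or $\hat Y<t_2$, then $Y\le t_3$. The claim follows from (13) and Step 2.
* Suppose $X>t_3\ge Y$ and $\hat Y\ge t_2$. Some $v_j\ge Y/k$, so $u_j\le k\rho/Y\le t_3$, and $J_{\{j\}}\ge J\mathcal E^{-o(1)}$. The negative term in (13) therefore absorbs $\mathcal E^{-3/2}\mathcal AH\le RJ\mathcal E^{-1/2+o(1)}$.
* If $Y>t_3$, then $w_Y\ge\mathcal E$. By (16), $\mathcal E^{-3/2}\mathcal AH\le-RJ\mathcal E^{1/2-o(1)}$, which absorbs the $J$ term in (14).

Initially $\Xi\le\mathcal E^{o(1)}$, and always $U+U'\ge-\mathcal E^{o(1)}$. When $\min(X,Y)=\delta$, (15) gives
$$H\ge\mathcal E^{-o(1)}t_2^{-2\kappa}=e^{\kappa L}\mathcal E^{-4-o(1)}.$$
Lemma 5 gives $\mathbf E\int_0^\tau R\,dt\le\mathcal E^{o(1)}$. By Dynkin's formula,
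$$\mathbf P\big(\min(X,Y)\text{ reaches }\delta\text{ by time }\tau\big)\le\mathcal E^8e^{-\kappa L}\le e^{-(1-10\epsilon)\theta_0L}.$$
Subfunctionalization requires $X=Y=1$. Since $\epsilon$ is arbitrary, the upper bound follows. $\square$

## 4. The lower bound in Theorem 1(b)

By Lemma 5, it suffices to bound $\mathbf P(\tau\ne\tau_{\rm loss})$ from below. So in each step, reaching $\tau_\rho$ counts as success.

### Step 1. A partially defective allele becomes frequent

Let $\zeta$ be the first time that $\max(X,Y)=1/2$, or $\tau_\rho$ if that is earlier. We show that, with probability at least $e^{-C(1+\theta)}$, either $\zeta=\tau_\rho$ or some proper allele has frequency at least $c$ at time $\zeta$.

Put $q=1-x_K/X$. Direct calculation gives $\Gamma(q,Z)=0$ and shows that the second-order part of $\mathcal Aq$ vanishes. The selection part is nonnegative, because $\ell_K\ge\ell_S$ for all $S$. Since $k\ge2$, mutation gives
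$$\mathcal Aq\ge\frac{(\theta-\theta_0)(1-X)-\theta q}X\ge\frac{\theta(2c_1-q)}X,\qquad c_1=\frac{\theta-\theta_0}{4\theta}.$$

Let $t=\rho^{1/4}$ and $g(z)=(z-t)_+^{1+\gamma}$, where $\gamma>0$ solves $\gamma(1+\gamma)=8\theta$. For $Z>t$ we have $Z\le2X$ and $X\le\Gamma(Z)\le4X$. Hence
$$\theta g/X=g''(Z-t)^2/(8X)\le g''\Gamma(Z)/2,$$
where $g$ and $g''$ are evaluated at $Z$. By (4),
$$\mathcal A(qg)\ge\tfrac q2\,g''\Gamma(Z)+2c_1\theta g/X .$$
If $q\le c_1$ and $Z\ge2t$, then $x_KY\le k\rho$ forces $Y=o(X)$, so $Z-t\ge X/4$. In all cases, therefore,
$$\mathcal A(qg)\ge c\,g''\,\Gamma(Z)\mathbf 1_{Z\ge2t}.$$

Let $\tilde g$ vanish below $2t$ and solve $\tilde g''+\tilde g'=g''\mathbf 1_{z\ge2t}$. By (4), $\mathcal A\tilde g(Z)\le g''\Gamma(Z)\mathbf 1_{Z\ge2t}$. For $z\le1$ we have $\tilde g(z)\ge e^{-1}(g(z)-g'(2t))$. So at time $\zeta$,
$$\mathbf E[qg]\ge c\big(\mathbf Eg-(1+\gamma)t^\gamma\big). \tag{17}$$

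Suppose $\mathbf P(Z_\zeta\ge0.4)<1/4$. By symmetry, with probability at least $1/2$, either $\zeta=\tau_\rho$ or $X,Y\ge1/4$ at time $\zeta$. In the latter case $x_K\le4k\rho$, and the claim follows.

Otherwise $\mathbf Eg\ge3^{-1-\gamma}/4$. This dominates $(1+\gamma)t^\gamma$, since $L\to\infty$ and $\gamma L\to\infty$. So (17) gives $\mathbf E[qg]\ge c'\mathbf Eg$. As $g\le1$,
$$\mathbf P(q\ge c'/2,\ Z_\zeta>0)\ge c'\,\mathbf Eg/2\ge e^{-C(1+\theta)}.$$
On this event $X=1/2$ or $\zeta=\tau_\rho$, which proves the claim.

### Step 2. Preparing the crossing

By symmetry, we may now start with $x_Sy_T\ge c$ for a proper $S$ and some $T$. In $\mathcal D$ these two sets are disjoint. If $T\ne\emptyset$, two applications of Lemma 3 give subfunctionalization.

Suppose $T=\emptyset$. Fix a small $\epsilon$, and then a much smaller $\delta$. Use Lemma 3 to fix each defect in $A=S$, and then to reach $x_Ay_\emptyset\ge1-\delta/8$. This has probability at least $e^{-C(1+\theta)}$. In the notation (8), we now have $s\le\delta/4$.

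### Step 3. The crossing

Run until $s=\delta$. Put
$$\beta=(1-\epsilon)Y-g_B+M\chi(s),\qquad M=\frac{\theta_0}{\theta_0+\theta_B}<1 .$$
By (3) and (9), $\mathcal A[(1-\epsilon)Y-g_B]\ge-\theta_0-2\epsilon\theta$. Indeed, for small $\delta$ the gain $\epsilon\alpha\ell$ absorbs the errors proportional to $\alpha\ell$. Also
$$\Gamma(\beta)\ge(1-M\chi')^2u_B(1-u_B)+(1-\epsilon)^2Y_B\,y_\emptyset,\qquad|\beta|\le s+k\rho+\min(s,\sigma),$$
and $k\rho\le\sigma'$. Lemma 4 now gives:

* if $s\le\sigma'$, then $\mathcal A\beta\ge0$;
* if $s\ge\sigma'$, then $\mathcal A\beta\ge-C\theta$ and $\Gamma(\beta)\ge c(|\beta|+\sigma')$;
* if $|\beta|>\sigma/\epsilon$, then $s>\sigma$, $\mathcal A\beta\ge-\theta_0-2\epsilon\theta$, and $\Gamma(\beta)\ge(1-5\epsilon)|\beta|$.

Take an increasing $\varphi$ with $\varphi''/\varphi'=a$, where
$$a(z)=\frac{C\theta}{|z|+\sigma'}\quad(|z|\le\sigma/\epsilon),\qquad a(z)=\frac{\theta_0+2\epsilon\theta}{(1-5\epsilon)|z|}\quad(|z|>\sigma/\epsilon).$$
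Then $\varphi(\beta)$ is a submartingale. Since $\log(1/\sigma)\sim L/2$ and $\theta\log(\sigma/\sigma')=O(1)$,
$$\int_{-1}^1a(z)\,dz\le(1+C_2\epsilon+o(1))\lambda,$$
with $C_2$ independent of $\epsilon$.

Initially $\beta\ge-0.3\delta$. If $Y_B<\delta/4$ when $s$ reaches $\delta$, then $\beta\le-0.4\delta$ at that time. So the probability of ending with $Y_B\ge\delta/4$, or at $\tau_\rho$, is at least
$$\frac{\varphi(-0.3\delta)-\varphi(-0.4\delta)}{\varphi(1)-\varphi(-1)}\ge c\,e^{-(1+C_2\epsilon+o(1))\lambda}.$$

When $Y_B\ge\delta/4$, we have $x_Ay_T\ge c$ for some nonempty $T\subseteq B$. Lemma 3 then completes subfunctionalization. Loss cannot occur during any of these steps, because both loci keep non-null alleles. Finally, $1+\theta=o(\lambda)$ and $\epsilon$ is arbitrary. This proves Theorem 1(b). $\square$

## 5. The critical window: Theorem 1(a)

Now $\theta\to0$ and $\theta L\to w:=\lambda_*(1+\sum r_i)$. In this section $W$ and $V$ are evaluated at $\lambda_*$.

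Fix $A\ne K$. Start from possibly random points of $\mathcal D$ such that $x_Ay_\emptyset\to1$ in probability and $\mathbf P(\tau=\tau_\rho)\to0$. Call $A$ at the first locus and $\emptyset$ at the second the *residents*.

A *class* $e$ is a nonresident allele, at a specified locus, that is one mutation away from the resident there. Let $m_e$ be its frequency, and $\theta a_e$ the mutation rate to it from the resident. Two classes or residents are *neighbours* if they lie at different loci and intersect.

Let $\zeta$ be the first time that $\min(x_A,y_\emptyset)\le\theta$, or $\tau_\rho$ if that is earlier. Then $\zeta\le\tau$.

Let $(\xi_e)$ be independent exponential variables with rates $a_e$, and give residents the value $\xi=0$. Let $\Omega$ be the event that $\xi_e+\xi_{e'}\ge w$ for all pairs of neighbours. Let $\mathcal Z_e$ be the probability of $\Omega$ when $\xi_e$ is set to 0.

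If $w=0$, we use the limiting convention: $\mathcal Z_e=0$ if $e$ neighbours a resident, and $\mathcal Z_e=1$ otherwise.

**Proposition 6.** *With probability tending to one, at time $\zeta$ one class has frequency $1-o(1)$ and all other nonresident alleles have frequency $o(1)$. The probability that this class is $e$ tends to $a_e\mathcal Z_e/\sum_{e'}a_{e'}\mathcal Z_{e'}$.*

*Proof.* Write $\langle f\rangle=\mathbf E\int_0^\zeta f\,dt$. Lemma 5 gives $\langle R\rangle\le C$.

**Step 1. Occupation bounds.** Put $n=2-x_A-y_\emptyset$. We have $-R\le\mathcal Ax_A\le\theta(1-x_A)+\alpha\ell x_A$. Since $x_A\ge\theta$, it follows that
$$\mathcal A(-x_A\log x_A)\le-(1-x_A)/2+R.$$
The same holds for $y_\emptyset$. Hence $\langle n\rangle\le C$.

Let $m,m'$ be frequencies of disjoint sets, or frequencies at different loci. Put $z=bm'+b'$, with $0\le b\le1$ and $b'>0$. Since $\Gamma(m,z)\le0$,
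$$\mathcal A\frac{mz}{m+z}\le CR-\frac{2z^2m(1-m)}{(m+z)^3}.$$
Taking $b=0$, or letting $b'\downarrow0$, we get, uniformly in $b$ and $b'$,
$$\langle\mathbf 1\{b'\le m\le3b',\ m\le\tfrac12\}\rangle\le C,\qquad\langle\mathbf 1\{bm'\le m\le3bm',\ 0<m\le\tfrac12\}\rangle\le C. \tag{18}$$

Summing the first bound over scales gives $\langle\min(n,\sqrt\rho)\rangle\le CL\sqrt\rho\to0$. By Lemma 2(a),
$$\mathcal A(nG)\le n(2\theta-\alpha\ell/2)+C\sqrt\rho\,R+C\min(n,\sqrt\rho).$$
Therefore $\langle Rn\rangle\to0$.

Let $m_*$ be the total frequency of alleles that are neither residents nor classes. By (2),
$$\mathcal Am_e=\theta a_e-d_e+O(Rn),\qquad\mathcal Am_*=-d_*+O(Rn), \tag{19}$$
where $d_e,d_*\ge0$ are the death terms. Thus $\mathbf Em_*(\zeta)+\langle d_*\rangle\to0$.

For $e\ne e'$ we have $\mathcal A(m_em_{e'})\le Rn$, so $\mathbf E[m_em_{e'}(\zeta)]\to0$. This proves the first assertion. It also shows that the probability of ending in class $e$ is
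$$\langle\theta a_e-d_e\rangle+o(1). \tag{20}$$

**Step 2. Limit measures.** Define the *level* of a class by $\xi_e=-\theta\log m_e\in[0,\infty]$. Residents have level 0. Pass to a subsequence along which the measures
$$f\mapsto\langle\theta f(\xi)\rangle\qquad\text{and}\qquad f\mapsto\langle d_ef(\xi)\rangle$$
converge weakly, to $\nu$ and $\Delta_e$ respectively.

By the definition of $\mathcal D$, these limits are supported on $\Omega$. By (18) and $\langle n\rangle\le C$, under $\nu$ no class level has an atom in $[0,\infty)$, and finite levels of different classes are almost surely distinct.

Put $h=w/2$. Call a class or resident *common* if its level is below $h$. The *leader* of a class is its common neighbour of least level, if it has one. Define
$$D_e=a_e\mathbf 1\{e\text{ has a leader}\}+\sum_{e'}a_{e'}\mathbf 1\{e\text{ is the leader of }e'\}.$$
For $w>0$, we claim that
$$\Delta_e\text{ and }D_e\nu\text{ have the same image under }\xi\mapsto\xi\wedge h, \tag{21}$$
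where the minimum is taken coordinatewise. We use three observations.

*(i) Where deaths occur.* Consider a dead genotype $\mathbf t=(S_1,\dots,T_p)$ made of classes and residents. Let $\Delta_{\mathbf t}$ be the subsequential limit measure with weight $\alpha\prod x_{S_i}\prod y_{T_j}$. Since $\langle d_*\rangle\to0$,
$$\Delta_e=\frac1p\sum_{\mathbf t}(\text{multiplicity of }e\text{ in }\mathbf t)\,\Delta_{\mathbf t}.$$
On $\Omega$ we have $\xi_{S_i}+\xi_{T_j}\ge w$ for all $i,j$. If one of these inequalities is strict, the $2p$ levels sum to more than $pw$. The weight is then locally $o(\theta)$, because $\theta\log\alpha\to pw$. So $\Delta_{\mathbf t}$ is supported where all these inequalities are equalities.

*(ii) No deaths at level $h$.* Suppose $\mathbf t$ contains classes $e,e'$ at different loci, with frequencies $m,m'$. The function $H=mm'/(m+m')$ is concave. Its partial derivatives are nonnegative, with sum in $[\frac12,1]$.

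Let $f=f_0(-\theta\log(m+m'))$, where $f_0\ge0$ is smooth with compact support. Using (19) and $0\le\Gamma(H,m+m')\le H$,
$$\mathcal A(Hf)\le f\big(\theta-\tfrac12\min(d_e,d_{e'})\big)+CR(n+\theta)+C\theta e^{-|\xi_e-\xi_{e'}|/\theta}\mathbf 1_{\operatorname{supp}f}.$$
The integrals of the last two terms tend to zero, since $\nu$ has no ties. Hence
$$\int f_0(\xi_e\wedge\xi_{e'})\,d\Delta_{\mathbf t}\le2\int f_0(\xi_e\wedge\xi_{e'})\,d\nu .$$
Shrinking $f_0$ to the point $h$ gives $\Delta_{\mathbf t}(\xi_e=\xi_{e'}=h)=0$.

If $w=0$, then (i) and (ii) give $\Delta_e=0$ for every class that does not neighbour a resident. A class that does neighbour a resident cannot be the final class while the process is in $\mathcal D$. So (20) proves the proposition in this case. From now on $w>0$.

*(iii) Mutation–selection balance.* Fix $s<h$. Let $f$ be a smooth function of $\xi$ that depends only on $\xi\wedge s$. Then
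$$|\mathcal Af|\le CRe^{s/\theta}. \tag{22}$$
Suppose $f$ vanishes unless $e$ has a neighbour of level below $s$. On the support of $f$ we have $m_e\le e^{-(w-s-o(1))/\theta}$, and $f$ does not depend on $m_e$ there. So $m_e\mathcal Af=o(R)$ and $\Gamma(m_e,f)=O(\theta m_e)$.

Dynkin's formula for $m_ef$ now gives $\int f\,d\Delta_e=a_e\int f\,d\nu$. Letting $s\uparrow h$ and using a monotone class argument proves (21) on the set where $e$ has a leader.

We can now finish the proof of (21). By (i) and (ii), $\Delta_{\mathbf t}$-almost everywhere the alleles of $\mathbf t$ at one locus share a level below $h$. Those at the other locus share the complementary level above $h$.

Apply (iii) to a class at the latter locus. It shows that ties between distinct common alleles have $\Delta_{\mathbf t}$-measure zero. So the common side of $\mathbf t$ consists of $p$ copies of a single allele. By the constraints in $\Omega$, that allele is the leader of every class on the other side.

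Consequently, where $e$ is common,
$$\Delta_e=\sum_{e'}\mathbf 1\{e\text{ is the leader of }e'\}\,\Delta_{e'} .$$
Where $e$ is not common and has no leader, $\Delta_e=0$. Together with (iii), this proves (21).

By (20) and (21), the limiting probability of class $e$ is $\int(a_e-D_e)\,d\nu$. In particular, $\nu\ne0$.

**Step 3. An equation for $\nu$.** Let $s<h$, and let $f$ be smooth and depend only on $\xi\wedge s$. Let $\psi(0)=0$ and $\psi'\in C_c^\infty(s,h)$. Put $\varphi(m)=\int_0^m\psi(-\theta\log z)\,dz$. By (19),
$$\mathcal A\varphi(m_e)=\psi(\xi_e)(\theta a_e-d_e)-\theta\psi'(\xi_e)+O(Rn).$$
For some $s'>s$ we have $|\varphi|\le Ce^{-s'/\theta}$, so (22) gives $\varphi\,\mathcal Af=o(R)$. Also $\Gamma(\varphi,f)=O(\theta m_e)$, because $f$ does not depend on $m_e$ where $\varphi'\ne0$. Dynkin's formula for $\varphi f$, with (21), yields
$$\int f\,\psi'(\xi_e)\,d\nu=\int f\,\psi(\xi_e)(a_e-D_e)\,d\nu. \tag{23}$$

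**Step 4. Uniqueness.** Let $\mathbf w$ be the word listing the common classes in increasing order of level. Each $D_e$ is a function of $\mathbf w$. We show that (23) determines the law of $\mathbf w$, for any probability measure under which the levels of common classes are positive and distinct.

Regard the level $t\in(0,h)$ as time, and the common classes as arrivals. Equation (23) says that
$$\nu(f;\ \xi_e\in dt)=\nu\big(f(a_e-D_e);\ \xi_e>t\big)\,dt\qquad\text{on }(s,h).$$
By a monotone class argument, $f$ may be any bounded measurable function of $t$ and of the arrivals strictly before $t$.

Condition on the first $j$ arrivals, with word $\mathbf v$ and last arrival time $t_j$, where $t_0=0$. We prove by downward induction on $j$ that the conditional law of $\mathbf w$ is a probability vector $\mathsf K_{\mathbf v}(t_j)$ that does not depend on $\nu$.

Let $\mathsf n(t)$ be the conditional law of $\mathbf w$, restricted to the event of no arrival in $(t_j,t]$. Decompose according to the next arrival. The last display and the induction hypothesis give
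$$\mathsf n(t)=\mathsf n(h)+\sum_{e\notin\mathbf v}\int_t^h\Big[\sum_{\mathbf w}\mathsf n_{\mathbf w}(t')\big(a_e-D_e(\mathbf w)\big)\Big]\mathsf K_{\mathbf ve}(t')\,dt'.$$
Here $\mathsf n(h)$ is a multiple of the point mass at $\mathbf v$.

This is a linear Volterra equation with bounded kernel, so it determines $\mathsf n$ up to a scalar. The scalar is fixed because $\mathsf n(t_j)$ has total mass one. This defines $\mathsf K_{\mathbf v}(t_j)$. (Where no multiple of the solution is a probability vector, let $\mathsf K_{\mathbf v}$ be the point mass at $\mathbf v$.) The induction is complete, and $j=0$ gives the claim.

**Step 5. Identification.** Let $\nu_0$ be the law of the independent exponentials, restricted to $\Omega$. We check that it satisfies (23).

Put $\Psi=f\psi(\xi_e)$. This depends only on $\xi\wedge h$, vanishes at $\xi_e=0$, and has $\partial_e\Psi=f\psi'$. Integrate by parts in $\xi_e$. Then $\int(a_e\Psi-\partial_e\Psi)\,d\nu_0$ is the sum of the boundary integrals of $\Psi$ over the faces $\xi_e+\xi_{e'}=w$.

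Split each face according to which coordinate exceeds $h$. An exponential density at a point equals its rate times the mass beyond that point. Hence:

* the part with $\xi_{e'}>h$ contributes $a_{e'}\int\Psi\,\mathbf 1\{e\text{ is the leader of }e'\}\,d\nu_0$;
* the part with $\xi_e>h$ contributes $a_e\int\Psi\,\mathbf 1\{e'\text{ is the leader of }e\}\,d\nu_0$.

The total is $\int\Psi D_e\,d\nu_0$, which is (23).

By Step 4, the limiting probabilities are proportional to $\int(a_e-D_e)\,d\nu_0$. By (23) with $f=1$, this integral is the $\nu_0$-density of $\xi_e$ at $0+$, which equals $a_e\mathcal Z_e$. The answer does not depend on the subsequence. $\square$

**Proof of Theorem 1(a).** We compute the weights in Proposition 6. For $\lambda_*=0$ the table below is immediate, so assume $\lambda_*>0$.

Divide levels by $w$. Coding mutations then have rate $\lambda_*$, and mutations of function $j$ have rate $\lambda_j=r_j\lambda_*$. Two mutations that produce the same class may be treated separately, by taking the minimum of their exponentials.

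For independent exponentials $\xi,\xi'$ of rate $\lambda_j$, and any $t\ge0$,
$$\mathbf P\big(\xi'+\min(\xi,t)\ge1\big)=e^{-\lambda_j}\big(1+\lambda_j\min(t,1)\big).$$
Put $I=K\setminus A$. Conditioning on the level $t$ of the coding mutation at the first locus gives the following values.

| Mutation | $e^{w}\mathcal Z_e$ |
|---|---|
| coding, first locus | $1$ |
| function $i\in I$, first locus | $W(I\setminus i)$ |
| function $i\in I$, second locus, when $A\ne\emptyset$ | $e^{-\lambda_*}\prod_{j\in I\setminus i}(1+\lambda_j)$ |
| any other at the second locus, when $A\ne\emptyset$ | $0$ |

When $A=\emptyset$, the two loci are symmetric.

Apply Proposition 6 at most $k$ times, using the strong Markov property. Lemma 5 supplies the hypothesis on $\tau_\rho$ along every history of positive limiting probability. The process ends either with a null allele at frequency $1-o(1)$, or with proper alleles at frequency $1-o(1)$ at both loci. By the table, the recursion (1) computes the limiting probability of the second outcome, which is therefore $F(\lambda_*)$.

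It remains to pass to exact fixation. By (3), $(1-u_i)\exp(-\int_0^t\alpha\ell\,dt')$ is a nonnegative supermartingale. By Lemma 5, $\int_0^\tau\alpha\ell\,dt$ is tight. So, with probability tending to one, a defect of frequency $1-o(1)$ keeps frequency above $1/2$ until $\tau$.

In $\mathcal D$, this excludes $\tau=\tau_{\rm sub}$ after the first outcome and $\tau=\tau_{\rm loss}$ after the second. Since $\tau<\infty$ almost surely and $\mathbf P(\tau=\tau_\rho)\to0$, the theorem follows. $\square$

## 6. Proof of Theorem 2

Here $k=1$ and $\theta$ is fixed. Write $x,y$ for the null allele frequencies, and let $u(x,y)=\mathbf E_{x,y}\tau_{\rm loss}$. We use Watterson's coordinate
$$\eta=\frac{x-y}{1-x\wedge y},\qquad1-|\eta|=e^{-|Z|}.$$
By (4),
$$|\mathcal A\eta|\le C\sqrt{xy}\,(1-x)(1-y)\qquad\text{when }xy\le1/4. \tag{24}$$
Put $t=\rho^{1/4}$.

**A global bound.** Modify the even function $\varphi$ in (10) by setting $\varphi'(z)=\varphi'(3)e^{-(z-3)/2}$ for $z>3$. For $Z>3$, (4) gives
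$$\mathcal A\varphi(Z)\ge\varphi'(Z)(e^Z-1)/2\ge1/2 .$$
So (10) holds on all of $[0,1)^2$, and
$$u\le CL\sqrt{1-|\eta|}+C\sigma. \tag{25}$$

**$u$ is almost constant near the origin.** We claim that
$$u(x,y)=u(0,0)+o(1)\qquad\text{uniformly for }x,y\le2t,\ xy\le\rho/2. \tag{26}$$
By comparing both points with $(x,0)$, it suffices to treat two starting points in this set with $x\ge x'$ and $y\le y'$.

Drive both processes by the same Brownian motions. The drift of each coordinate is Lipschitz and decreasing in the other coordinate. The Yamada–Watanabe argument [YW] and Gronwall's inequality, applied to $\mathbf E[(x'-x)_++(y-y')_+]$, show that the order persists. Thus $\eta-\eta'\ge0$.

Stop when either process reaches its time $\tau$. By (24) and (25), at that time
$$\mathbf E(\eta-\eta')\le Ct+CL\sqrt\rho .$$
Except on an event of probability at most $2e^{-cL^2}$, one process is then absorbed. For the other, the quantity under the square root in (25) is at most $\eta-\eta'$. So (25) and Jensen's inequality prove (26).

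**Reversibility.** Without selection, the killed process is a product of two one-dimensional diffusions, each symmetric for its speed measure. Selection adds the gradient drift $-\Gamma(\alpha(xy)^p/p,\cdot)$. By Girsanov's theorem, the killed process is therefore symmetric for
$$\mathfrak m(dx\,dy)=\frac{(xy)^{\theta-1}e^{-\alpha(xy)^p/p}}{c_\alpha(1-x)(1-y)}\,dx\,dy,\qquad c_\alpha=\int_0^\infty r^{\theta-1}e^{-\alpha r^p/p}\,dr .$$

Let $\phi$ be smooth, even and convex, with $\phi(z)=|z|$ for $|z|\ge t$ and $\phi''\le C/t$. Let $\vartheta$ be a smooth cutoff, equal to 1 below $1/8$ and to 0 above $1/4$. Put
$$f=(1-\phi(\eta))\,\vartheta(xy).$$
This function is $C^2$ and vanishes on the absorbing sides. It satisfies $|\mathcal Af|\le C(\alpha/t)(1-x)(1-y)$. Dynkin's formula and the symmetry of the Green operator give
$$\int f\,d\mathfrak m=\int u\,(-\mathcal Af)\,d\mathfrak m. \tag{27}$$

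The region $xy>\rho/2$ contributes $O(e^{-cL^2})$ to each side. On the remaining region, $f=(1+O(t))(1-x)(1-y)$. Substituting $r=xy$ and evaluating a gamma integral gives
$$\int f\,d\mathfrak m=\frac1{c_\alpha}\int_0^\infty\log(1/r)\,r^{\theta-1}e^{-\alpha r^p/p}\,dr+o(1)=\frac{\log(\alpha/p)-\psi_0(\theta/p)}p+o(1).$$

On the same region, $-\mathcal Af=\phi''(\eta)\Gamma(\eta)+\phi'(\eta)\mathcal A\eta$. By (24) and (25), the second term contributes $O(L^2\sqrt\rho)$ to the right side of (27).

On the support of the first term, $x,y\le2t$. There both $\Gamma(\eta)$ and the Jacobian $|\partial(r,\eta)/\partial(x,y)|$ equal $(x+y)(1+O(t))$. So $\phi''(\eta)\Gamma(\eta)\,d\mathfrak m$ has mass $2+O(t)$ on this region. By (25) and (26), the right side of (27) is $2u(0,0)+o(1)$.

Therefore
$$u(0,0)=\frac{\log(2N)-\psi_0(\theta/p)}{2p}+o(1).$$
Multiplying by the time unit $2pN$ proves Theorem 2. $\square$
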